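\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathcal{T}_\ve}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ts}{\stackrel{2}{\rightharpoonup}}

\begin{document}

\title[Upscaling nonlinear adsorption]{Upscaling nonlinear adsorption in periodic porous media -- a short proof}
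\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the homogenization theorem of Allaire and Hutridurga for a solute that is strongly convected through a periodic porous medium and adsorbed on the pore walls according to a Langmuir isotherm. A smooth partition of unity lifts the concentrations to the product of the whole space and the periodicity cell. The lifted total mass obeys an exact conservation law, to which the classical Aubin--Lions lemma applies, and one Poincar\'e inequality supplies all the two-scale limits. An entropy estimate replaces the maximum principle, so the initial data need not be bounded.
\end{abstract}

\maketitle

\section{Introduction and setting of the problem}

A solute carried by a flow spreads, over long times, at a rate that can differ greatly from that of molecular diffusion. This effect was explained by Taylor \cite{Taylor}. In a porous medium it is further modified by exchanges between the fluid and the pore walls, and one would like to derive the resulting macroscopic law from the equations at the pore scale.

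For moderate convection this was done by Hornung and J\"ager \cite{HJ}. When convection, diffusion and reaction balance at the pore scale, the solute must be followed in a rapidly moving frame. The corresponding version of two-scale convergence \cite{Ng,Al92} is due to Maru\v{s}i\'c-Paloka and Piatnitski \cite{MP} (see also \cite{Al08}). It was applied to linear adsorption in \cite{AMP,AH12}, and Allaire and Hutridurga \cite{AH} then treated the Langmuir isotherm. The main difficulty of the nonlinear case is strong compactness in the moving frame, which is also a key step in later work on related models \cite{IM,RBCM}. The purpose of this article is to give a much shorter proof of the main theorem of \cite{AH}. We know of no earlier proof other than the original one.

Let us describe the model. The cell $Y=\R^d/\Z^d$, $d\ge2$, consists of a smooth open fluid part $Y^0$ and a solid part $\Sigma^0$, with interface $\Gamma=\partial\Sigma^0$. Let $\Omega_1\subset\R^d$ be the periodic repetition of $Y^0$, and let $\Omega_\ve=\ve\Omega_1$ for $0<\ve\le1$. The fluid is assumed connected, in the sense that $\Omega_1$ is connected; this is what the extension operator used in \cite{AH} requires. The interface may have several components. We write $n$ for the outer normal to $Y^0$, $G=I-n\otimes n$ for the tangential projection, $\nabla^s=G\nabla$ and $\dv^s$ for the tangential operators, and $d\sigma$ for surface measure.

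The velocities are a bounded periodic field $b$ in $Y^0$ and a bounded periodic tangent field $b^s$ on $\Gamma$. They are incompressible and do not enter the solid:
\begin{equation}\label{eq:div}
\int_{Y^0}b\cdot\nabla_y\varphi\,dy=0,\qquad \int_\Gamma b^s\cdot\nabla^s_y\varphi\,d\sigma=0\qquad\text{for all }\varphi\in C^\infty(Y).
\end{equation}
As in \cite{AH}, they have a common mean, the drift $b^*$:
\begin{equation}\label{eq:drift}
\frac1{|Y^0|}\int_{Y^0}b\,dy=\frac1{|\Gamma|}\int_\Gamma b^s\,d\sigma=b^*.
\end{equation}
The diffusion matrices $D$ in $Y^0$ and $D^s$ on $\Gamma$ are periodic, measurable, bounded, symmetric and uniformly coercive. Only the tangential part $GD^sG$ enters the model, and from now on $D^s$ stands for this part. We put $b_\ve(x)=b(x/\ve)$, and likewise for the other coefficients.

Given $T,\kappa,\alpha,\beta>0$, let $f(s)=\alpha s/(1+\beta s)$ for $s\ge0$. We extend $f$ by $\alpha s$ for $s<0$; the solutions will turn out to be nonnegative. The bulk and surface concentrations solve, for $0<t<T$,
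\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
&\partial_tu_\ve+\frac1\ve b_\ve\cdot\nabla u_\ve-\dv(D_\ve\nabla u_\ve)=0&&\text{in }\Omega_\ve,\\
&-\frac1\ve D_\ve\nabla u_\ve\cdot n=\frac\kappa{\ve^2}\big(f(u_\ve)-v_\ve\big)&&\text{on }\partial\Omega_\ve,\\
&\partial_tv_\ve+\frac1\ve b^s_\ve\cdot\nabla^sv_\ve-\dv^s(D^s_\ve\nabla^sv_\ve)=\frac\kappa{\ve^2}\big(f(u_\ve)-v_\ve\big)&&\text{on }\partial\Omega_\ve,\\
&u_\ve(0)=u^{in},\qquad v_\ve(0)=v^{in}.
\end{aligned}\right.
\end{equation}
The data $u^{in}\in L^2(\R^d)$ and $v^{in}\in H^1(\R^d)$ are nonnegative. No relation between them is imposed. In \cite{AH} they are also assumed bounded, which we do not need.

The result (Theorem \ref{thm:main} below, which is \cite[Theorem 3.7]{AH}) justifies the approximation
$$
u_\ve\approx u_0+\ve\,\chi\Big(\frac x\ve\Big)\cdot\nabla u_0,\qquad
v_\ve\approx f(u_0)+\ve f'(u_0)\,\omega\Big(\frac x\ve\Big)\cdot\nabla u_0 .
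$$
Here $u_0$ is evaluated at $(t,x-b^*t/\ve)$, the pair $(\chi,\omega)$ solves a cell problem depending on the value of $u_0$, and
$$
\partial_tM(u_0)=\dv\big(A^*(u_0)\nabla u_0\big),\qquad M(s):=|Y^0|\,s+|\Gamma|\,f(s).
$$

The proof in \cite{AH} begins with a maximum principle, which includes a study of the initial layer. It then obtains compactness from a localization lemma, an estimate on time translates, an extension operator and an orthonormal expansion. Finally it invokes two-scale compactness theorems for bulk and surface gradients. Several auxiliary cell problems are solved along the way. We replace all of this by two observations.

First, once an exponentially decaying part is removed from $v_\ve$, a truncation of $f^{-1}$ can serve as the derivative of an entropy. This bounds $\nabla u_\ve$ without any pointwise bound on $u_\ve$. Second, we average the concentrations over nearby points that occupy the same position in their cells. The averages solve an exact equation on the fixed domain $\R^d\times(Y^0\sqcup\Gamma)$. By Poincar\'e's inequality they are within $O(\ve)$ of local equilibrium and bounded in $H^1$. Their total mass therefore satisfies the hypotheses of the ordinary Aubin--Lions lemma, and all other limits are weak limits in fixed Hilbert spaces.

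Several ingredients come from earlier work. Our averaging operator is a relative of periodic unfolding \cite{CDG}, where one also splits a function into a local mean and a remainder. It is closest to the two-scale transform of Wellander \cite{We}, which Cooper, Kamotski and Smyshlyaev \cite{CKS} write as a Whittaker--Shannon interpolation formula. We replace their kernel by a nonnegative compactly supported one, and let it move with the drift. The adjoint operator is a smoothing of Steklov type, as in \cite{ZP}. The basic energy identity, and the plan of proving compactness for the total mass and then inverting $M$, are taken from \cite{AH}. Families of entropies like the one below are familiar for relaxation systems \cite{CLL}. The uniqueness argument for the limit equation is a classical one, see \cite{Ar}.

The article is organized as follows. Section \ref{sec:est} contains the a priori estimates and the compactness result. The main theorem is stated and proved in Section \ref{sec:2sc}. Section \ref{sec:strong} is a brief complement on strong convergence. No result of \cite{AH} is used in the proofs; its statements are numbered as in the arXiv version.

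\section{Entropies and a priori estimates}\label{sec:est}

We treat the bulk and the surface together. Let
$$
Z=Y^0\sqcup\Gamma\ \text{ with the measure }(dy,d\sigma),\qquad
Z_\ve=\Omega_\ve\sqcup\partial\Omega_\ve\ \text{ with the measure }(dx,\ve\,d\sigma).
$$
Integrals and norms over $Z$ and $Z_\ve$ refer to these measures. A function on either set is a pair $\Phi=(\varphi,\psi)$, and products are taken componentwise. We set $\nabla\Phi=(\nabla\varphi,\nabla^s\psi)$, and on the interface $[\Phi]=\varphi-\psi$. A single function is identified with the pair having it as both components. Further,
$$
\bu_\ve=(u_\ve,v_\ve),\quad \bb=(b,b^s),\quad \bD=(D,D^s),\quad \bG=(I,G),\quad
w_\ve=\frac{f(u_\ve)-v_\ve}\ve ,
$$
and $Q=(0,T)\times\R^d$. Constants $C$ do not depend on $\ve$. By \eqref{eq:div} and periodization, $\int_{Z_\ve}\bb_\ve\cdot\nabla\Phi=0$ for $\Phi\in W^{1,1}(Z_\ve)$. We also recall the scaled trace inequality
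\begin{equation}\label{eq:trace}
\sqrt\ve\,\|\varphi\|_{L^2(\partial\Omega_\ve)}\le C\big(\|\varphi\|_{L^2(\Omega_\ve)}+\ve\|\nabla\varphi\|_{L^2(\Omega_\ve)}\big).
\end{equation}

\begin{defn}
A weak solution of \eqref{eq:micro} is a pair $\bu_\ve\in L^2(0,T;H^1(Z_\ve))$ with $\partial_t\bu_\ve\in L^2(0,T;H^1(Z_\ve)')$ and $\bu_\ve(0)=\bu^{in}:=(u^{in},v^{in})$ such that, for a.e.\ $t$ and all $\Phi\in H^1(Z_\ve)$,
\begin{equation}\label{eq:weak}
\langle\partial_t\bu_\ve,\Phi\rangle+\int_{Z_\ve}\Big(\frac1\ve(\bb_\ve\cdot\nabla\bu_\ve)\Phi+\bD_\ve\nabla\bu_\ve\cdot\nabla\Phi\Big)+\kappa\int_{\partial\Omega_\ve}w_\ve[\Phi]\,d\sigma=0 .
\end{equation}
\end{defn}

For fixed $\ve$ this is a linear parabolic system with a globally Lipschitz coupling, and its solvability is classical \cite{Li}. What follows applies to any weak solution.

\begin{lem}\label{lem:apriori}
The functions $u_\ve$ and $v_\ve$ are nonnegative, and
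$$
\|\bu_\ve\|_{L^\infty(0,T;L^2(Z_\ve))}+\|\nabla\bu_\ve\|_{L^2((0,T)\times Z_\ve)}+\sqrt\ve\,\|w_\ve\|_{L^2((0,T)\times\partial\Omega_\ve)}\le C .
$$
\end{lem}

\begin{proof}
We write $(u,v)$ for $(u_\ve,v_\ve)$. Let $g$ be nondecreasing, Lipschitz and piecewise $C^1$, with $g(0)=0$. Put $P(s)=\int_0^sg\circ f\ge0$ and $P_\Gamma(s)=\int_0^sg\ge0$. Take $\Phi=(g(f(u)),g(v))$ in \eqref{eq:weak}. The convective term vanishes, and the usual chain rule in time gives
\begin{equation}\label{eq:entropy}
\frac d{dt}\int_{Z_\ve}\big(P(u),P_\Gamma(v)\big)+\int_{Z_\ve}\bD_\ve\nabla\bu_\ve\cdot\nabla\Phi
+\frac\kappa\ve\int_{\partial\Omega_\ve}\big(f(u)-v\big)\big(g(f(u))-g(v)\big)\,d\sigma=0 .
\end{equation}
The last two integrands are nonnegative. The choice $g(s)=\min(s,0)$ shows that $u,v\ge0$. The choice $g(s)=s$ gives the bounds on $v$, $\nabla^sv$ and $w_\ve$, since the initial entropy is bounded by \eqref{eq:trace}.

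To bound $u$ and $\nabla u$ we would like to take $g=f^{-1}$, but $v^{in}$ may lie outside the range of $f$. We therefore remove it. Let $h$ solve the linear problem
$$
\partial_th+\frac1\ve b^s_\ve\cdot\nabla^sh-\dv^s(D^s_\ve\nabla^sh)+\frac\kappa{\ve^2}h=0\quad\text{on }\partial\Omega_\ve,\qquad h(0)=v^{in}.
$$
Testing with $h$ gives $\sqrt\ve\,\|h(t)\|_{L^2(\partial\Omega_\ve)}\le Ce^{-\kappa t/\ve^2}$. The pair $(u,v-h)$ has initial value $(u^{in},0)$ and satisfies \eqref{eq:weak}, with $v-h$ in place of $v$ throughout, and with right-hand side $\frac\kappa\ve\int_{\partial\Omega_\ve}h\varphi\,d\sigma$.

For $N>0$ let $g=f^{-1}$ on $[0,f(N)]$, extended by constants on both sides. Then $g(f(u))=u_N:=\min(u,N)$ and $\frac12u_N^2\le P(u)\le\frac12u^2$. Repeat the computation \eqref{eq:entropy} for $(u,v-h)$, and estimate the right-hand side by \eqref{eq:trace}. With norms in $L^2(\Omega_\ve)$, we obtain
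$$
\|u_N(t)\|^2+\int_0^t\|\nabla u_N\|^2\,d\tau\le C\|u^{in}\|^2+C\int_0^T\frac{e^{-\kappa\tau/\ve^2}}{\ve^2}\big(\|u_N\|+\ve\|\nabla u_N\|\big)\,d\tau .
$$
Now $\ve^{-2}e^{-\kappa\tau/\ve^2}$ is bounded in $L^1(0,T)$ and $\ve^{-1}e^{-\kappa\tau/\ve^2}$ is bounded in $L^2(0,T)$. Hence the finite number $K=\sup_t\|u_N(t)\|+\|\nabla u_N\|_{L^2((0,T)\times\Omega_\ve)}$ satisfies $K^2\le C(1+K)$, with $C$ independent of $N$. Let $N\to\infty$.
\end{proof}

We now move to a fixed domain. Choose $\rho\in C_c^\infty(B(0,\ell))$, for some $\ell>0$, with
$$
\rho\ge0,\qquad \sum_{k\in\Z^d}\rho(\cdot+k)=1,\qquad\text{and hence}\quad\int_{\R^d}\rho=1 .
$$
A mollified indicator function of the unit cube will do. For $\bg$ defined on $(0,T)\times Z_\ve$, define $\T\bg$ on $Q\times Z$ by
\begin{equation}\label{eq:lift}
(\T\bg)(t,x,y)=\sum_{k\in\Z^d}\rho(y+k-\xi)\,\bg\big(t,\ve(y+k)\big),\qquad \xi=\frac1\ve\Big(x+\frac{b^*t}\ve\Big).
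\end{equation}
The sum is periodic in $y$. It is a convex combination of values of $\bg$ at points within $\ell\ve$ of $x+b^*t/\ve$. The operator $\T$ commutes with taking traces on the interface, and turns multiplication by $b_\ve$ into multiplication by $b$, and similarly for the other coefficients. Its adjoint is
$$
(\T^*\Phi)(t,z)=\int_{\R^d}\rho(\theta)\,\Phi\Big(t,\,z-\frac{b^*t}\ve-\ve\theta,\,\frac z\ve\Big)\,d\theta,\qquad z\in Z_\ve .
$$

\begin{lem}\label{lem:lift}
At each fixed time,
\begin{gather}
\int_{\R^d}\int_Z(\T\bg)\,\Phi=\int_{Z_\ve}\bg\,\T^*\Phi,\qquad
\|\T\bg\|_{L^2(\R^d\times Z)}\le\|\bg\|_{L^2(Z_\ve)},\label{eq:dual}\\
\T\nabla\bg=\bG\nabla_x\T\bg+\frac1\ve\nabla_y\T\bg .\label{eq:grad}
\end{gather}
At $t=0$ we have $\T\bu^{in}\to\bu^{in}$ in $L^2(\R^d\times Z)$.
\end{lem}

\begin{proof}
The sum over $k$ and the integral over $y$ combine into an integral over $z=\ve(y+k)$. The change of variable $x\mapsto\theta=z/\ve-\xi$ then gives the identity in \eqref{eq:dual}. The inequality follows from $|\T\bg|^2\le\T(|\bg|^2)$ and this identity with $\Phi=1$. When \eqref{eq:lift} is differentiated, the terms containing $\nabla\rho$ cancel in the combination \eqref{eq:grad}. The last assertion is clear for data in $C_c^\infty(\R^d)$, and extends by density thanks to \eqref{eq:dual} and \eqref{eq:trace}.
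\end{proof}

Set $\bU_\ve=\T\bu_\ve$, $\bE_\ve=\T\nabla\bu_\ve$ and $W_\ve=\T w_\ve$. By the two lemmas above, they are bounded in $L^2$. We split $\bU_\ve$ into a local equilibrium and a remainder $\bR_\ve=(R_\ve,R^s_\ve)$:
$$
c_\ve(t,x)=\frac1{|Y^0|}\int_{Y^0}\T u_\ve\,dy\ge0,\qquad \bc_\ve=\big(c_\ve,f(c_\ve)\big),\qquad \bU_\ve=\bc_\ve+\ve\bR_\ve .
$$
Thus $\int_{Y^0}R_\ve\,dy=0$, and \eqref{eq:grad} becomes
\begin{equation}\label{eq:E}
\bE_\ve=\bG\nabla_x\bU_\ve+\nabla_y\bR_\ve .
\end{equation}

\begin{lem}\label{lem:key}
The functions $\nabla_x\bU_\ve$, $\bR_\ve$ and $\nabla_y\bR_\ve$ are bounded in $L^2(Q\times Z)$, and
\begin{equation}\label{eq:W}
\big\|W_\ve-\big(f'(c_\ve)R_\ve-R^s_\ve\big)\big\|_{L^1(Q\times\Gamma)}\le C\ve .
\end{equation}
\end{lem}

\begin{proof}
There are $C$ and $\ell'$ such that, for all $\xi\in\R^d$ and $u\in H^1(\Omega_1)$,
\begin{equation}\label{eq:poincare}
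\int_{\Omega_1\cap B(\xi,\ell)}|u-c|^2+\int_{\partial\Omega_1\cap B(\xi,\ell)}|u-c|^2\,d\sigma\le C\int_{\Omega_1\cap B(\xi,\ell')}|\nabla u|^2 ,
\end{equation}
where $c=|Y^0|^{-1}\int_{\Omega_1}\rho(\cdot-\xi)\,u$. Indeed, by periodicity we may take $\xi\in[0,1]^d$, so that $B(\xi,\ell)$ stays in a fixed compact set. Cover the part of $\overline{\Omega_1}$ in that set by finitely many open sets, each meeting $\Omega_1$ in a bounded connected Lipschitz domain. As $\Omega_1$ is connected, we can add finitely many balls of $\Omega_1$ to these domains to make their union connected. Apply the Poincar\'e and trace inequalities in each domain, and compare the means over overlapping ones. This gives \eqref{eq:poincare} with one of these means in place of $c$. Since $c$ is an average of $u$ with a bounded weight supported in $B(\xi,\ell)$, \eqref{eq:poincare} follows.

Below, sums run over the boundedly many $k$ with $|y+k-\xi|<\ell$. Put
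$$
\br_k=(r_k,r_k^s)=\frac{\bu_\ve(t,\ve(y+k))-\bc_\ve(t,x)}\ve .
$$
On $\Gamma$ we have
\begin{equation}\label{eq:wk}
w_\ve\big(t,\ve(y+k)\big)=\frac{f(c_\ve+\ve r_k)-f(c_\ve)}\ve-r_k^s ,
\end{equation}
so that $|r^s_k|\le\alpha|r_k|+|w_\ve(t,\ve(y+k))|$. Apply \eqref{eq:poincare} to $u=u_\ve(t,\ve\,\cdot)$, for which $c=c_\ve(t,x)$, and integrate over $(t,x)$. Fubini's theorem and Lemma \ref{lem:apriori} give
\begin{equation}\label{eq:r}
\int_Q\Big(\int_Z\sum_k|\br_k|^2+\int_\Gamma\sum_k|r_k|^2\,d\sigma\Big)
\le C\|\nabla u_\ve\|^2_{L^2((0,T)\times\Omega_\ve)}+C\ve\|w_\ve\|^2_{L^2((0,T)\times\partial\Omega_\ve)}\le C .
\end{equation}
Since the translates of $\rho$ sum to $1$ and those of $\nabla\rho$ sum to $0$,
$$
\bR_\ve=\sum_k\rho(y+k-\xi)\,\br_k,\qquad \nabla_x\bU_\ve=-\sum_k\nabla\rho(y+k-\xi)\,\br_k .
$$
Both are bounded in $L^2$ by \eqref{eq:r}, and then so is $\nabla_y\bR_\ve$ by \eqref{eq:E}. Finally, $f''$ is bounded on $[0,\infty)$, so the right-hand side of \eqref{eq:wk} equals $f'(c_\ve)r_k-r^s_k+O(\ve r_k^2)$. Averaging over $k$ and using \eqref{eq:r} gives \eqref{eq:W}.
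\end{proof}

We next write the equation for $\bU_\ve$. Let $\Phi$ be a pair of functions in $C_c^\infty([0,T)\times\R^d\times Y)$. Then
$$
\partial_t\T^*\Phi=\T^*\Big(\partial_t\Phi-\frac1\ve b^*\cdot\nabla_x\Phi\Big),\qquad
\nabla\T^*\Phi=\T^*\Big(\bG\nabla_x\Phi+\frac1\ve\nabla_y\Phi\Big).
$$
Test \eqref{eq:weak} with $\T^*\Phi$, integrate by parts in time, and use \eqref{eq:dual} and \eqref{eq:E}. After an integration by parts in $x$ in the term containing $b^*$, we get
\begin{equation}\label{eq:lifted}
\int_Q\int_Z\big(\bD\bE_\ve\cdot\nabla_x\Phi-\bU_\ve\,\partial_t\Phi\big)+\frac1\ve\,\mathcal C_\ve(\Phi)=\int_{\R^d}\int_Z(\T\bu^{in})\,\Phi(0),
\end{equation}
where
$$
\mathcal C_\ve(\Phi)=\int_Q\int_Z\Big(\big((\bb-b^*)\cdot\nabla_x\bU_\ve+\bb\cdot\nabla_y\bR_\ve\big)\Phi+\bD\bE_\ve\cdot\nabla_y\Phi\Big)+\kappa\int_Q\int_\Gamma W_\ve[\Phi]\,d\sigma .
$$

Take in particular $\Phi=\phi(t,x)$. By \eqref{eq:div}, only the term with $\bb-b^*$ survives in $\mathcal C_\ve$. By \eqref{eq:drift}, $\int_Z(\bb-b^*)\bc_\ve=0$, so that $\int_Z(\bb-b^*)\bU_\ve=\ve\int_Z(\bb-b^*)\bR_\ve$. The factor $1/\ve$ therefore disappears, and we are left with a conservation law:
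\begin{equation}\label{eq:cons}
\int_Q\big(J_\ve\cdot\nabla\phi-m_\ve\,\partial_t\phi\big)=\int_{\R^d}\phi(0)\int_Z\T\bu^{in},
\end{equation}
where
$$
m_\ve=\int_Z\bU_\ve,\qquad J_\ve=\int_Z\big(\bD\bE_\ve+(b^*-\bb)\bR_\ve\big).
$$

\begin{prop}\label{prop:compact}
Every sequence $\ve\to0$ has a subsequence along which $c_\ve\to u_0$ in $L^2((0,T)\times B)$ for every ball $B$, where $0\le u_0\in C([0,T];L^2(\R^d))\cap L^2(0,T;H^1(\R^d))$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:key}, $m_\ve\ge0$ is bounded in $L^2(0,T;H^1(\R^d))$, and $\partial_tm_\ve=\dv J_\ve$ is bounded in $L^2(0,T;H^{-1}(\R^d))$. The Aubin--Lions lemma \cite[Chap.~1, Th.~5.1]{Li} states that these two bounds imply relative compactness in $L^2((0,T)\times B)$. A diagonal subsequence thus converges, for every $B$, to some $m\ge0$. The limit inherits both bounds, so $m\in C([0,T];L^2(\R^d))$. Since $m_\ve=M(c_\ve)+\ve\int_Z\bR_\ve$ and $M$ is a bi-Lipschitz bijection of $[0,\infty)$, the claim holds with $u_0=M^{-1}(m)$.
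\end{proof}

\section{Two-scale convergence with drift}\label{sec:2sc}

We recall the notion of convergence from \cite{MP}, in a form that covers both the bulk and the surface.

\begin{defn}
A bounded family $\bg_\ve\in L^2((0,T)\times Z_\ve)$ two-scale converges with drift $b^*$ to $\bg_0\in L^2(Q\times Z)$ if, for every pair $\Phi$ of functions in $C_c^\infty(Q\times Y)$,
$$
\lim_{\ve\to0}\int_0^T\int_{Z_\ve}\bg_\ve(t,z)\,\Phi\Big(t,z-\frac{b^*t}\ve,\frac z\ve\Big)=\int_Q\int_Z\bg_0\,\Phi .
$$
We then write $\ts$ for the convergence of either component.
\end{defn}

The test function on the left differs from $\T^*\Phi$ by $O(\ve)$ uniformly, and at each time both are supported in a ball of fixed radius. By \eqref{eq:dual}, therefore,
\begin{equation}\label{eq:equiv}
\T\bg_\ve\rightharpoonup\bg_0\text{ in }L^2(Q\times Z)\quad\text{implies}\quad\bg_\ve\ts\bg_0
\end{equation}
for bounded $\bg_\ve$.

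\begin{thm}\label{thm:main}
Under the assumptions of Section 1, the solutions of \eqref{eq:micro} satisfy, as $\ve\to0$,
\begin{equation}\label{eq:limits}
\left\{\begin{aligned}
&u_\ve\ts u_0,\qquad v_\ve\ts f(u_0),\\
&\nabla u_\ve\ts\nabla_xu_0+\nabla_y(\chi\cdot\nabla_xu_0),\\
&\nabla^sv_\ve\ts f'(u_0)\big(G\nabla_xu_0+\nabla^s_y(\omega\cdot\nabla_xu_0)\big),\\
&\ve^{-1}\big(f(u_\ve)-v_\ve\big)\ts f'(u_0)\,(\chi-\omega)\cdot\nabla_xu_0 .
\end{aligned}\right.
\end{equation}
Here $u_0$ is the unique nonnegative weak solution in $C([0,T];L^2(\R^d))\cap L^2(0,T;H^1(\R^d))$ of
\begin{equation}\label{eq:hom}
\left\{\begin{aligned}
&\partial_t\big(|Y^0|u_0+|\Gamma|f(u_0)\big)-\dv_x\big(A^*(u_0)\nabla_xu_0\big)=0&&\text{in }Q,\\
&\big(|Y^0|u_0+|\Gamma|f(u_0)\big)(0)=|Y^0|u^{in}+|\Gamma|v^{in}&&\text{in }\R^d .
\end{aligned}\right.
\end{equation}
With $\lambda=f'(u_0)=\alpha/(1+\beta u_0)^2$, the dispersion tensor is
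\begin{equation}\label{eq:A}
\begin{aligned}
A^*_{ij}(u_0)={}&\int_{Y^0}D(e_i+\nabla_y\chi_i)\cdot(e_j+\nabla_y\chi_j)\,dy
+\lambda\int_\Gamma D^s(e_i+\nabla^s_y\omega_i)\cdot(e_j+\nabla^s_y\omega_j)\,d\sigma\\
&+\kappa\lambda\int_\Gamma(\chi_i-\omega_i)(\chi_j-\omega_j)\,d\sigma\\
&+\int_{Y^0}\big(D\nabla_y\chi_j\cdot e_i-D\nabla_y\chi_i\cdot e_j+(b\cdot\nabla_y\chi_i)\chi_j\big)\,dy\\
&+\lambda\int_\Gamma\big(D^s\nabla^s_y\omega_j\cdot e_i-D^s\nabla^s_y\omega_i\cdot e_j+(b^s\cdot\nabla^s_y\omega_i)\omega_j\big)\,d\sigma ,
\end{aligned}
\end{equation}
where $(\chi_i,\omega_i)$, $1\le i\le d$, is the periodic solution of the cell problem
\begin{equation}\label{eq:cell}
\left\{\begin{aligned}
&-b^*\cdot e_i+b\cdot(e_i+\nabla_y\chi_i)-\dv_y\big(D(e_i+\nabla_y\chi_i)\big)=0&&\text{in }Y^0,\\
&-D(e_i+\nabla_y\chi_i)\cdot n=\kappa\lambda(\chi_i-\omega_i)&&\text{on }\Gamma,\\
&-b^*\cdot e_i+b^s\cdot(e_i+\nabla^s_y\omega_i)-\dv^s_y\big(D^s(e_i+\nabla^s_y\omega_i)\big)=\kappa(\chi_i-\omega_i)&&\text{on }\Gamma .
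\end{aligned}\right.
\end{equation}
\end{thm}

We first examine the two limit problems. Write $\bX_i=(\chi_i,\omega_i)$, and let $\mu^\lambda$ be the measure $(dy,\lambda\,d\sigma)$ on $Z$. The weak form of \eqref{eq:cell} is that, for all $\Phi\in H^1(Z)$,
\begin{equation}\label{eq:cellweak}
\int_Z\Big(\big((\bb-b^*)\cdot e_i+\bb\cdot\nabla_y\bX_i\big)\Phi+\bD(e_i+\nabla_y\bX_i)\cdot\nabla_y\Phi\Big)d\mu^\lambda+\kappa\lambda\int_\Gamma[\bX_i][\Phi]\,d\sigma=0 .
\end{equation}
Subtracting \eqref{eq:cellweak} with $\Phi=\bX_j$ from \eqref{eq:A}, we find the equivalent formula
\begin{equation}\label{eq:Aflux}
A^*_{ij}=\int_Z\big(\bD(e_j+\nabla_y\bX_j)+(b^*-\bb)\bX_j\big)\cdot e_i\;d\mu^\lambda .
\end{equation}

\begin{lem}\label{lem:wellposed}
For each value $u_0\ge0$, problem \eqref{eq:cellweak} has a solution, unique up to a constant pair with equal components. The matrix $A^*$ is bounded, Lipschitz and uniformly coercive on $[0,\infty)$. Problem \eqref{eq:hom} has at most one solution in the class stated.
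\end{lem}

\begin{proof}
Equation \eqref{eq:cellweak} is unchanged if a constant is added to $\bX_i$, and it holds automatically for $\Phi=1$ by \eqref{eq:div} and \eqref{eq:drift}. We may therefore pose it in $V=\{(\varphi,\psi)\in H^1(Z):\int_{Y^0}\varphi=0\}$. For $\lambda>0$ its bilinear part is coercive on $V$, by \eqref{eq:div} and the Poincar\'e and trace inequalities. The Lax--Milgram lemma gives the first claim.

Replacing $\psi$ by $\psi/\lambda$ puts the problem in the form $L_\lambda\bX_i=F_i$ in $V'$, where $F_i$ does not depend on $\lambda$ and
$$
\langle L_\lambda\bX,\Phi\rangle=\int_Z\big((\bb\cdot\nabla_y\bX)\Phi+\bD\nabla_y\bX\cdot\nabla_y\Phi\big)+\kappa\int_\Gamma[\bX](\lambda\varphi-\psi)\,d\sigma .
$$
We have just seen that $L_\lambda$ is invertible for $\lambda>0$. So is $L_0$, which is triangular with coercive diagonal blocks. As $L_\lambda$ is affine in $\lambda$, the solution $\bX_i$, and hence $A^*$, depends smoothly on $\lambda\in[0,\alpha]$. Since $f'$ is Lipschitz, $A^*$ is bounded and Lipschitz in $u_0$.

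The last two lines of \eqref{eq:A} are antisymmetric in $(i,j)$, by \eqref{eq:div}. Hence, for $p\in\R^d$,
$$
A^*p\cdot p\ge\frac1C\min_{\varphi\in H^1(Y^0)}\int_{Y^0}|p+\nabla_y\varphi|^2\,dy .
$$
The minimum is a quadratic form in $p$. If it vanishes, then $p\cdot y+\varphi(y)$ is constant on the connected set $\Omega_1$ for some periodic $\varphi$, and so $p=0$. This proves uniform coercivity.

Let $u_0,\tilde u_0$ solve \eqref{eq:hom}. Then $m=M(u_0)$ and $\tilde m=M(\tilde u_0)$ solve $\partial_tm=\dv(a(m)\nabla m)$, where $a=(A^*/M')\circ M^{-1}$ is bounded, Lipschitz and uniformly coercive. Test the equation for $q=m-\tilde m$ with $\min(q^+,\delta)$, and put $S_\delta(q)=\int_0^q\min(s^+,\delta)\,ds$. We get
$$
\int_{\R^d}S_\delta(q(t))+\frac1C\int_0^t\int_{\{0<q<\delta\}}|\nabla q|^2\le C\delta\int_0^t\int_{\{0<q<\delta\}}|\nabla\tilde m|\,|\nabla q| .
$$
By Young's inequality, $\int S_\delta(q(t))\le C\delta^2\|\nabla\tilde m\|^2_{L^2(Q)}$. Divide by $\delta$ and let $\delta\to0$. Fatou's lemma gives $q^+=0$, and by symmetry $q=0$.
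\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a subsequence as in Proposition \ref{prop:compact}, and put $\bu_0=(u_0,f(u_0))$ and $\lambda=f'(u_0)>0$. By Lemma \ref{lem:key}, along a further subsequence,
$$
\bU_\ve\rightharpoonup\bu_0,\quad\nabla_x\bU_\ve\rightharpoonup(\nabla_xu_0,\lambda\nabla_xu_0)\quad\text{in }L^2(Q\times Z),\qquad
\bR_\ve\rightharpoonup(u_1,\lambda v_1)\quad\text{in }L^2(Q;H^1(Z)).
$$
The last relation defines $\bu_1=(u_1,v_1)$, and $\int_{Y^0}u_1\,dy=0$. The traces of $R_\ve$ converge weakly, and $f'(c_\ve)\to\lambda$ strongly in $L^2_{loc}$. Thus \eqref{eq:E} and \eqref{eq:W} identify the weak $L^2$ limits
\begin{equation}\label{eq:EW}
\bE_\ve\rightharpoonup(1,\lambda)\,\big(\bG\nabla_xu_0+\nabla_y\bu_1\big),\qquad W_\ve\rightharpoonup\lambda[\bu_1] .
\end{equation}

Multiplying \eqref{eq:lifted} by $\ve$ shows that $\mathcal C_\ve(\Phi)\to0$. Take $\Phi$ to be the product of a function of $(t,x)$ and a pair of functions of $y$, the latter in a countable dense set. In the limit we find that, for a.e.\ $(t,x)$, the pair $\bu_1(t,x,\cdot)$ solves \eqref{eq:cellweak} with $\nabla_xu_0(t,x)$ in place of $e_i$. By Lemma \ref{lem:wellposed} and linearity,
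$$
\bu_1=\sum_j\bX_j\,\partial_{x_j}u_0 ,
$$
where $\bX_j$ is normalized by $\int_{Y^0}\chi_j\,dy=0$. Together with \eqref{eq:EW} and \eqref{eq:equiv}, this gives \eqref{eq:limits}.

It also gives $J_\ve\rightharpoonup A^*(u_0)\nabla_xu_0$, by \eqref{eq:Aflux}. Moreover $m_\ve\rightharpoonup M(u_0)$, and $\int_Z\T\bu^{in}\to|Y^0|u^{in}+|\Gamma|v^{in}$ by Lemma \ref{lem:lift}. The limit of \eqref{eq:cons} is therefore the weak form of \eqref{eq:hom}. By Lemma \ref{lem:wellposed}, $u_0$ does not depend on the subsequence, so the whole family converges.
\end{proof}

\begin{rem}
The proof uses only that $f(0)=0$ and that $f'$ is positive, bounded and Lipschitz on $[0,\infty)$. The equality of the two drifts in \eqref{eq:drift} remains essential to the argument, since it is what makes the flux $J_\ve$ bounded.
\end{rem}

\section{Strong convergence}\label{sec:strong}

Local compactness was enough for Theorem \ref{thm:main}. The longer argument of \cite{AH} also yields strong convergence of $u_\ve$ in the whole space \cite[Remark 3.8]{AH}. For completeness we recover this, for both concentrations. We do not consider the strong convergence of gradients for well prepared data \cite[Theorem 4.1]{AH}.

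\begin{prop}
As $\ve\to0$, $\ \|\bu_\ve(t,z)-\bu_0(t,z-b^*t/\ve)\|_{L^2((0,T)\times Z_\ve)}\to0$.
\end{prop}

\begin{proof}
Let $\zeta_N=\zeta(\cdot/N)$, where $0\le\zeta\le1$ is smooth, vanishes on $B(0,1)$ and equals $1$ outside $B(0,2)$. Put $F(s)=\int_0^sf$, $\mathbf p=(f(u_\ve),v_\ve)$ and $\bP=(F(u_\ve),v_\ve^2/2)$. Testing \eqref{eq:weak} with $\mathbf p\,\T^*\zeta_N$ and dropping nonnegative terms gives
$$
\Big(\int_{Z_\ve}\bP\,\T^*\zeta_N\Big)\Big|_0^t\le\int_0^t\int_{Z_\ve}\Big(\frac{\bb_\ve-b^*}\ve\,\bP-\mathbf p\,\bD_\ve\nabla\bu_\ve\Big)\cdot\T^*\nabla\zeta_N .
$$
By \eqref{eq:r}, $\T\bP$ differs from $(F(c_\ve),f(c_\ve)^2/2)$ by $O(\ve)$ in $L^1(Q\times Z)$. Hence \eqref{eq:dual}, \eqref{eq:drift} and Lemma \ref{lem:apriori} bound the right-hand side by $C/N$. The term at time $0$ tends to zero as $N\to\infty$, uniformly in $\ve$, by \eqref{eq:trace}. By \eqref{eq:dual} and Jensen's inequality, the term at time $t$ is at least $|Y^0|\int\zeta_NF(c_\ve(t))\,dx$. So $F(c_\ve)$ has uniformly small tails.

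Now $c_\ve$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, hence in $L^{2+4/d}(Q)$. For every $\delta>0$ we have $s^2\le C_\delta F(s)+\delta s^{2+4/d}$ on $[0,\infty)$. Thus $c_\ve^2$ also has uniformly small tails, and $\bc_\ve\to\bu_0$ in $L^2(Q\times Z)$. Finally, write
$$
\bu_\ve-\bu_0\Big(t,z-\frac{b^*t}\ve\Big)=(\bu_\ve-\T^*\bc_\ve)+\T^*(\bc_\ve-\bu_0)+\Big(\T^*\bu_0-\bu_0\Big(t,z-\frac{b^*t}\ve\Big)\Big).
$$
The first term is $O(\ve)$ in $L^2((0,T)\times Z_\ve)$, by Jensen's inequality and \eqref{eq:r}. The second tends to zero because $\T^*$ is a contraction. The third is the error made in mollifying a function of $L^2(0,T;H^1)$ at scale $\ve$, and is $O(\ve)$ by \eqref{eq:trace}.
\end{proof}

\end{document}
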